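\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\epm}{\bar{\bm X}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow{D}}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\title[Tensor Curie-Weiss Potts Model in an Arbitrary Field]{Sharp Limit Theorems and Phase Transitions in the Tensor Curie-Weiss Potts Model with an Arbitrary External Field}
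\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the phase diagram of the $p$-tensor Curie-Weiss Potts model with $q$ colors, for all $p,q\ge2$ and every external field vector. For each field there is at most one transition temperature, and at most $q+1$ phases coexist. The magnetization fluctuates on one of the scales $N^{-1/2}$, $N^{-1/4}$ and $N^{-1/6}$. The last scale occurs exactly for $(p,q)=(4,2)$ and for $p\in\{2,3\}$ with $q\ge3$. At every parameter point we identify the limit law and the exact order of the error over convex sets, which is $N^{-1/2}$, $N^{-1/3}$ or $N^{-1/4}$. We also find the limit laws of the maximum likelihood (ML) estimates of the inverse temperature and of the field vector at every point. They include projections of Gaussian vectors onto cones, and an $N^{-2/3}$ rate at tricritical points. This extends theorems of Bhowal and Mukherjee, which concern a non-negative field acting on one color, and sharpens their rates of convergence.
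\end{abstract}

\maketitle

\section{Introduction}

The Potts model gives each of $N$ sites one of $q$ colors and rewards sites for agreeing. In its $p$-tensor Curie-Weiss version, every monochromatic $p$-tuple of sites earns the same reward. Bhowal and Mukherjee \cite{BM23} found the limit laws of the magnetization and of the ML estimates in this model when the external field is non-negative and acts on a single color. In \cite{BM24} they bounded the speed of convergence. For such a field the maximizers of the negative free energy lie, up to permutations, on one line segment, so the variational problem is one-dimensional. The natural exponential family, however, has a field parameter for every color, and then this reduction is lost. Here we treat all field vectors, and we determine the exact order of the speed of convergence at each parameter point.

Most earlier work concerns $p=2$. Ellis and Wang \cite{EW90,EW92} treated zero field, and Wang \cite{W94} studied the variational problem in non-zero field. A field on one color was analyzed by Biskup, Chayes and Crawford \cite{BCC}, with limit theorems in \cite{GRW} and rates in \cite{EM}. K\"ulske and Mei\ss ner \cite{KM} described the phases in a vector-valued field for $p=2$, $q=3$. For $p=2$, our phase diagram thus overlaps with these works. Mukherjee, Mukherjee and Karmakar \cite{MMK} allow a general field for $p=2$, and show that the temperature and the field cannot be estimated jointly. The zero-field transition for higher powers was found in \cite{JKRW}. For two-valued spins, limit laws of ML estimates go back to Comets and Gidas \cite{CG}, and were extended to $p$-spin models in \cite{MSB1,MSB2}. Can and R\"ollin \cite{CR} reduce such results, for general two-valued mean-field models, to a classification of the maximizers. That classification is the main difficulty for us too, and we know of none covering general $p$, $q$ and field.

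\subsection{Model Description}
Fix integers $p,q\ge2$. For $\beta>0$ and $\bm h\in\R^q$, let
\[
\p_{\beta,\bm h,N}(\bm X):=\frac{1}{q^NZ_N(\beta,\bm h)}\exp\Big(N\beta\|\epm\|_p^p+N\ip{\bm h}{\epm}\Big)\qquad(\bm X\in[q]^N),
\]
where the magnetization $\epm=(\bar X_{\cdot1},\dots,\bar X_{\cdot q})$ lists the proportions of the colors. It lies in the set $\cP_q$ of probability vectors. Put $\cH_q:=\{\bm v\in\R^q:\sum_rv_r=0\}$. We label the colors so that
\[
h_1=\dots=h_\ell>h_{\ell+1}\ge\dots\ge h_q .
\]
Thus $\ell$ is the number of most favored colors. The model of \cite{BM23,BM24} is the case $\bm h=h\bm e_1$, $h\ge0$. Constants below may depend on $p,q,\beta$ and $\bm h$.

\subsection{Maximum Likelihood Estimation}
We observe one sample $\bm X$. When $\bm h$ is known, $\hat\beta_N\in[-\infty,\infty]$ denotes the ML estimate of $\beta$. When $\beta$ is known, $\hat{\bm h}_N$ denotes the ML estimate of $\bm h$. Adding a constant vector to $\bm h$ does not change the model, so we require $\hat{\bm h}_N-\bm h\in\cH_q$. The estimate $\hat{\bm h}_N$ exists as soon as every color appears. Our results are as follows.

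\begin{itemize}
\item For each $\bm h$ there is at most one transition point $\beta_c(\bm h)$. Its nature is decided by $\ell$ and one explicit inequality.
\item The scale $N^{-1/6}$ occurs in \cite{BM23} at a single point, with $(p,q)=(4,2)$. For general fields it also occurs whenever $p\in\{2,3\}$ and $q\ge3$, which includes the classical Potts model. No larger scale ever occurs.
\item The error bounds $N^{-1/2}\log N$, $N^{-1/4}\log N$ and $N^{-1/6}$ of \cite{BM24} improve to $N^{-1/2}$, $N^{-1/4}$ and $N^{-1/3}$. At quartic points with $\ell=2$ the error is $N^{-1/2}$. All four orders are exact.
\item At the new sextic points, $h_1$ is estimated at rate $N^{-5/6}$ if the other fields are known. If the whole field is unknown, the rate for $h_1-h_2$ drops to $N^{-2/3}$.
\end{itemize}

Section \ref{s:mag} gives the phase diagram and the limit theorems for $\epm$. Section \ref{s:ml} treats the ML estimates, and Section \ref{s:ci} turns them into confidence sets. Section \ref{s:sk} outlines the arguments, which are given in full in the appendices.

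\section{Asymptotics of the Magnetization Vector}\label{s:mag}

The negative free energy is
\[
H(\bm t)=H_{\beta,\bm h}(\bm t):=\sum_{r=1}^q\big(k(t_r)+h_rt_r\big),\qquad k(x):=\beta x^p-x\log x\qquad(\bm t\in\cP_q).
\]
We call its global maximizers \emph{phases}. For a phase $\bm m$, set
\[
D_r:=-k''(m_r),\qquad Q(\bm v,\bm v'):=\sum_rD_rv_rv_r',\qquad Q(\bm v):=Q(\bm v,\bm v),\qquad \bm z:=(p\,m_r^{p-1})_{r\le q}.
\]
The phase is \emph{nondegenerate} if $Q$ is positive definite on $\cH_q$. In that case $\Sigma$ denotes the covariance matrix of the Gaussian law on $\cH_q$ with density proportional to $e^{-Q/2}$.

\begin{defn}[following \cite{BM23}]
The point $(\beta,\bm h)$ is \emph{regular} if it has one phase, which is nondegenerate. It is \emph{critical} if it has several phases, all nondegenerate. It is \emph{special} if it has one phase, which is degenerate.
\end{defn}

Put
\[
\alpha:=\frac1{p-1},\qquad a=a_\beta:=(\beta p(p-1))^{-\alpha},\qquad \phi(y):=y-1-\log y .
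\]
For $y>0$ and $r\ge2$, let $x_r=x_r(y)\in(0,1]$ solve
\[
\phi(x_r)=\phi(y)+(p-1)(h_1-h_r).
\]
Define
\[
F(y):=y^\alpha+\sum_{r\ge2}x_r^\alpha,\qquad
\bm t(y):=\frac{(y^\alpha,x_2^\alpha,\dots,x_q^\alpha)}{F(y)},\qquad
b(y):=\frac{F(y)^{p-1}}{p(p-1)},
\]
\[
R(y):=\sum_{r\ge2}\Big(\frac{x_r}{y}\Big)^\alpha\frac{y-1}{1-x_r}\quad(y>1),\qquad \rho:=\sup_{y>1}R(y).
\]
When $\ell=2$, define also
\[
\sigma:=\sum_{r\ge3}\frac{x_r(1)^\alpha}{1-x_r(1)},\qquad \sigma_p:=\frac{2(4-p)}{3(p-1)} .
\]
Except for $a$, none of these quantities depends on $\beta$.

\begin{thm}[Phase diagram]\label{t:phase}
For every $\bm h$ there is $\beta_c=\beta_c(\bm h)\in(0,\infty]$ with the following properties. For $\beta<\beta_c$ there is one phase. For $\beta>\beta_c$ there are exactly $\ell$ phases, which are permutations of one another. All these phases are nondegenerate. At $\beta_c$ we have:
\begin{center}
\begin{tabular}{ll}
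\hline
Field & The point $(\beta_c,\bm h)$\\ \hline
$\ell=1$, $\rho<1$ & does not exist, as $\beta_c=\infty$\\
$\ell=1$, $\rho=1$ & is special, of type I\\
$\ell=2$, $\sigma<\sigma_p$ & is special, of type I\\
$\ell=2$, $\sigma=\sigma_p$ & is special, of type II\\
all other fields & is critical, with exactly $\ell+1$ phases\\ \hline
\end{tabular}
\end{center}
In the special cases, $\beta_c=b(y_*)$ and the phase is $\bm t(y_*)$. Here $y_*$ is the unique maximizer of $R$ if $\ell=1$, and $y_*=1$ if $\ell=2$. In the last case there is one \emph{lower} phase, and there are $\ell$ \emph{upper} phases, which are permutations of one another and have a strictly larger $p$-norm.
\end{thm}

The two types refer to the shape of $H$ near the special phase $\bm m$, which we now describe. Let $\xi(\bm v):=v_1$ if $\ell=1$, and $\xi(\bm v):=(v_1-v_2)/2$ if $\ell=2$. Put $\cV:=\{\bm v\in\cH_q:\xi(\bm v)=0\}$. The form $Q$ is positive definite on $\cV$. At special points, $\Sigma$ denotes the covariance matrix of the Gaussian law on $\cV$ with density proportional to $e^{-Q/2}$. For small $s$, let $\bm\gamma(s)$ be the maximizer of $H$ near $\bm m$ on the slice $\{\xi(\bm t-\bm m)=s\}$.

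\begin{ppn}\label{p:shape}
The curve $\bm\gamma$ is analytic, and
\[
\bm\gamma(s)=\bm m+s\bm u+s^2\bm w+O(s^3),\qquad H(\bm\gamma(s))=H(\bm m)-\kappa s^{2d}+O(s^{2d+1}).
\]
Here $\kappa>0$, $d=2$ at type-I points, $d=3$ at type-II points, and $\bm w=\frac12\Sigma\,(k'''(m_r)u_r^2)_{r\le q}$.
\begin{enumerate}
\item If $\ell=1$, then $u_1=1$, $u_r=D_1/D_r<0$ for $r\ge2$, and
\[
\kappa=-\frac{(p-1)^2y_*^2(y_*-1)R''(y_*)}{24m_1^3}.
\]
\item If $\ell=2$, then $m_1=m_2=a$, $\bm u=\bm e_1-\bm e_2$, and $\bm\gamma(s)-s\bm u$ is even in $s$. Moreover $w_1=w_2=(p-1)\sigma/(4a)$ and $w_r=-(p-1)/(2a^2D_r)$ for $r\ge3$. Finally,
\[
\kappa=\frac{(p-1)^2(\sigma_p-\sigma)}{8a^3}\quad\text{if }\sigma<\sigma_p,\qquad
\kappa=\frac{(p-1)^3}{48a^6}\sum_{r\ge3}\frac{k'''(m_r)}{D_r^3}+\frac{c_p}{a^5}\quad\text{if }\sigma=\sigma_p,
\]
where $c_2=-\frac1{810}$, $c_3=\frac{13}{1620}$ and $c_4=\frac1{15}$.
\end{enumerate}
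\end{ppn}

Theorem \ref{t:phase} and Proposition \ref{p:shape} are proved in Appendix \ref{a:max}. Each term of $\sigma$ decreases from $\infty$ to $0$ as the gap $h_1-h_r$ grows. Hence \emph{type-II points exist if and only if $(p,q)=(4,2)$, or $p\in\{2,3\}$ and $q\ge3$}. For example, if $(p,q)=(2,3)$, then
\[
\beta=\tfrac97,\qquad \bm h=\big(0,0,\tfrac37-\log\tfrac74\big),\qquad \bm m=\tfrac1{18}(7,7,4),\qquad \kappa=\tfrac3{20}\big(\tfrac{18}7\big)^5 .
\]
This is the butterfly point of \cite{KM}, where the inverse temperature is normalized as $2\beta$.

We measure errors by
\[
\cD(\bm Y,\bm Y'):=\sup_{C\text{ convex}}|\p(\bm Y\in C)-\p(\bm Y'\in C)|,
\]
and write $\asymp$ for two-sided bounds up to positive constants, valid for large $N$. Throughout, $\epsilon>0$ is fixed and small enough. The words \emph{in the phase $\bm m$} mean conditionally on $\epm\in B(\bm m,\epsilon)$.

\begin{thm}[Regular and critical points]\label{t:reg}
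Let $(\beta,\bm h)$ be regular or critical, with phases $\bm m_1,\dots,\bm m_K$. Then $\p(\epm\in B(\bm m_i,\epsilon))=\pi_i+O(N^{-1/2})$, where $\sum_i\pi_i=1$ and
\[
\pi_i\propto\Big(\sum_{r}m_{i,r}\prod_{j\ne r}\big(1-\beta p(p-1)m_{i,j}^{p-1}\big)\Big)^{-1/2}.
\]
In each phase $\bm m$,
\[
\cD\big(\sqrt N(\epm-\bm m),\,\cN(\bm0,\Sigma)\big)\asymp N^{-1/2}.
\]
Under the parameters $(\beta,\bm h)+N^{-1/2}(\bar\beta,\bar{\bm h})$, the limit law in the phase $\bm m$ is $\cN(\Sigma(\bar\beta\bm z+\bar{\bm h}),\Sigma)$.
\end{thm}

At a special point, extend $\bm\gamma$ from a neighborhood of $0$ to $\R$ so that $\bm\gamma(s)-\bm m-s\bm u$ is smooth, compactly supported and $\cV$-valued. The choice of extension affects only an exponentially unlikely event. Define $T_N\in\R$ and $\bm V_N\in\cV$ by
\[
\epm=\bm\gamma\big(N^{-1/(2d)}T_N\big)+N^{-1/2}\bm V_N .
\]
Let $T$ have density proportional to $e^{-\kappa\tau^{2d}}$, and let $\bm V\sim\cN(\bm0,\Sigma)$ be independent of $T$.

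\begin{thm}[Special points]\label{t:sp}
At every special point,
\[
\cD\big((T_N,\bm V_N),(T,\bm V)\big)\asymp\varepsilon_N:=
\begin{cases}
N^{-1/4}&\text{type I, }\ell=1,\\
N^{-1/2}&\text{type I, }\ell=2,\\
N^{-1/3}&\text{type II.}
\end{cases}
\]
Now take the parameters $(\beta,\bm h)+N^{-1+1/d}(\bar\beta_N,\bar{\bm h}_N)$, where
\[
(\bar\beta_N,\bar{\bm h}_N)\to(\bar\beta,\bar{\bm h}),\qquad N^{1/(2d)}\ip{\bar\beta_N\bm z+\bar{\bm h}_N}{\bm u}\to\theta\in\R .
\]
Put $\bm g:=\bar\beta\bm z+\bar{\bm h}$ and $\eta:=\ip{\bm g}{\bm w}+\bar\beta\binom p2\sum_rm_r^{p-2}u_r^2$. Then $(T_N,\bm V_N)$ converges in law to an independent pair. The first component has density proportional to $\exp(-\kappa\tau^{2d}+\eta\tau^2+\theta\tau)$. The second is $\cN(\Sigma\bm g,\Sigma)$ if $d=2$, and $\cN(\bm0,\Sigma)$ if $d=3$.
\end{thm}

Both theorems are proved in Appendix \ref{a:mag}. The curvature $\bm w$ vanishes for the fields of \cite{BM23}, but not in general. The transversal part $\epm-\bm m-N^{-1/(2d)}T_N\bm u$ behaves like $N^{-1/2}(T^2\bm w+\bm V)$ at type-I points, and like $N^{-1/3}T^2\bm w$ at type-II points with $q\ge3$. So it is in general neither Gaussian nor independent of $T$. The perturbations in \cite{BM23} correspond to $(\bar\beta,\bar{\bm h})=(0,\bm0)$.

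The bounds in \cite{BM24} are for laws matched to moments of the magnetization, and treat $T_N$ and $\bm V_N$ separately. Our proof shows that all moments converge at the stated rates, so our upper bounds hold for those laws as well. The rate $N^{-1/2}$ in the critical Curie-Weiss model ($p=q=2$) is due to \cite{CS,EL}.

\section{Asymptotics of the Maximum Likelihood Estimates}\label{s:ml}

We begin with the field. We write $\Sigma^+$ for the inverse of $\Sigma$ on its range.

\begin{thm}[$\hat{\bm h}_N$ at regular and critical points]\label{t:h1}
Let $(\beta,\bm h)$ be regular or critical. For a phase $\bm m$, let
\[
\cK:=\{\bm g\in\cH_q:\ip{\bm g}{\bm m_j-\bm m}\le0\text{ for every phase }\bm m_j\}.
\]
Then, in the phase $\bm m$ and with $\bm W\sim\cN(\bm0,\Sigma)$,
\[
\sqrt N(\hat{\bm h}_N-\bm h)\tod\argmax_{\bm g\in\cK}\Big\{\ip{\bm g}{\bm W}-\tfrac12\bm g^\top\Sigma\bm g\Big\}.
\]
\end{thm}

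The limit is the projection of $\Sigma^+\bm W$ onto $\cK$ in the norm $(\bm g^\top\Sigma\bm g)^{1/2}$. At regular points it is $\cN(\bm0,\Sigma^+)$. At critical points it is a multivariate version of the half-normal mixtures of \cite{MSB2,BM23}.

At special points, put $\Lambda(\theta,\eta):=\log\e e^{\theta T+\eta T^2}$, and let $\hat\theta$ be the solution of $\partial_\theta\Lambda(\hat\theta,0)=T$. Let $\theta_N:=\ip{\hat{\bm h}_N-\bm h}{\bm u}$, and let $\bm\zeta_N$ be the orthogonal projection of $\hat{\bm h}_N-\bm h$ onto $\cV$. The pair $(\theta_N,\bm\zeta_N)$ determines $\hat{\bm h}_N$.

\begin{thm}[$\hat{\bm h}_N$ at special points]\label{t:h2}
\leavevmode
\begin{enumerate}
\item At a type-I point, $(N^{3/4}\theta_N,N^{1/2}\bm\zeta_N)$ converges in law to
\[
\argmax_{(\theta,\bm\zeta)\in\R\times\cV}\Big\{\theta T+\ip{\bm\zeta}{\bm V+T^2\bm w}-\tfrac12\bm\zeta^\top\Sigma\bm\zeta-\Lambda(\theta,\ip{\bm\zeta}{\bm w})\Big\}.
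\]
\item At the type-II point with $q=2$, $N^{5/6}\theta_N\tod\hat\theta$.
\item At a type-II point with $q\ge3$, let $G_*:=\frac12\big(\sqrt{Q(\bm V,\bm w)^2+2Q(\bm w)}-Q(\bm V,\bm w)\big)$. Then
\[
(N^{2/3}\theta_N,N^{1/2}\bm\zeta_N)\tod\Big(2G_*T,\ \Sigma^+\Big(\bm V-\frac{\bm w}{2G_*}\Big)\Big).
\]
\item If $h_1$ is the only unknown parameter, then at every special point its ML estimate satisfies $N^{1-1/(2d)}(\hat h_1-h_1)\tod\hat\theta$.
\end{enumerate}
\end{thm}

We turn to $\hat\beta_N$. Let $Z$ be standard normal, and put $\beta_*:=q^{p-1}/(p(p-1))$.

\begin{thm}[$\hat\beta_N$ at all points]\label{t:b}
\leavevmode
\begin{enumerate}
\item Let $\bm m$ be a nondegenerate phase other than the uniform vector, and put $\varsigma^2:=\bm z^\top\Sigma\bm z>0$. In this phase, $\varsigma\sqrt N(\hat\beta_N-\beta)$ converges in law to $Z$ if $\beta\ne\beta_c$. If $\beta=\beta_c$, the limit is $\min(Z,0)$ in the lower phase and $\max(Z,0)$ in an upper phase.
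\item Suppose that the uniform vector is a nondegenerate phase, so that $\bm h$ is constant and $\beta\le\beta_c$. In this phase,
\[
\hat\beta_N\tod\min\Big\{\beta_c,\ \beta_*-\frac{(q-1)(\beta_*-\beta)}{\chi^2_{q-1}}\Big\}.
\]
\item At a special point with $\ell=1$, we have $\ip{\bm z}{\bm u}>0$ and $N^{3/4}(\hat\beta_N-\beta)\tod\hat\theta/\ip{\bm z}{\bm u}$.
\item At a special point with $\ell=2$, let
\[
\Xi:=\big(\ip{\bm z}{\bm w}+p(p-1)a^{p-2}\big)T^2+\mathbf 1_{\{d=2\}}\ip{\bm z}{\bm V}.
\]
Then $N^{1-1/d}(\hat\beta_N-\beta)\tod\argmax_{t\in\R}\{t\,\Xi-\log\e e^{t\Xi}\}$.
\end{enumerate}
\end{thm}

These theorems are proved in Appendix \ref{a:ml}. In the cases of parts (2) and (4) that it covers, \cite{BM23} shows only that the rescaled error escapes to $\pm\infty$. Part (4) identifies the true rates as $N^{-1/2}$ and $N^{-2/3}$. For $p=2$ and zero field, compare \cite{CG,EW92}.

\section{Confidence Intervals for the Model Parameters}\label{s:ci}

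Let $\hat\Sigma$ be $\Sigma$ computed with $\epm$ in place of $\bm m$. Let $\hat\varsigma$ be $\varsigma$ computed with $(\hat\beta_N,\epm)$ in place of $(\beta,\bm m)$. Set either one to zero when it is undefined. With $\chi^2_{n,1-\delta}$ the $(1-\delta)$-quantile of $\chi^2_n$, define
\begin{align*}
I&:=\big\{\bm h':N(\hat{\bm h}_N-\bm h')^\top\hat\Sigma(\hat{\bm h}_N-\bm h')\le\chi^2_{q-1,1-\delta}\big\},\\
J&:=\big\{\beta':N\hat\varsigma^2(\hat\beta_N-\beta')^2\le\chi^2_{1,1-\delta}\big\}.
\end{align*}

\begin{cor}
At every regular or critical point, $I$ has asymptotic coverage at least $1-\delta$. The same holds for $J$ if $\bm h$ is not constant.
\end{cor}

\begin{proof}
In each phase $\hat\Sigma\to\Sigma$ and $\hat\varsigma\to\varsigma$ in probability. The limits in Theorems \ref{t:h1} and \ref{t:b}(1) are projections of Gaussian variables onto convex cones, and such a projection does not increase the norm. So the two statistics have limits dominated by $\chi^2_{q-1}$ and $\chi^2_1$.
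\end{proof}

In \cite{BM23}, the critical and special parameter values are adjoined to the confidence set to make it valid everywhere. By the corollary, only the special values are needed. For $J$ there is at most one. For $I$ they form a Lebesgue null set by Sard's theorem, being critical values of $\bm t\mapsto-(k'(t_r))_r$ modulo constant vectors.

\section{Sketch of Proof}\label{s:sk}

Up to symmetry, every phase lies on the curve $\bm t(y)$, at a point where $b(y)=\beta$. For $y>1$ the sign of $b'$ is that of $1-R$. The key step is Lemma \ref{l:uni}: every critical point of $R$ is a nondegenerate maximum. To prove it, we write $R''$ at a critical point as the expectation of a cubic polynomial. We bound this by its value at a two-point law, and are left with an inequality in which $p$, $q$ and $\bm h$ no longer appear. It follows that $b$ has at most one interval of decrease, which gives the phase diagram.

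The limit theorems then come from Stirling's formula and Riemann sums, as in \cite{GRW,BM23}. We use coordinates adapted to the curve $\bm\gamma$ and keep the first correction term, whose non-vanishing gives the lower bounds at special points. For the ML estimates we pass to the limit in the concave log-likelihood, as in \cite{HP}. Only Theorem \ref{t:h2}(3) needs a finer analysis. There the limiting sufficient statistic $(T,T^2)$ lies on the boundary of its convex support, so the limiting likelihood has no maximizer.

\appendix

\section{Proofs of the Asymptotics of the Magnetization}\label{a:mag}

Fix a phase $\bm m$, and put $\cU:=B(\bm m,\epsilon)$. We define a map $\Psi_N$ on the hyperplane $\{\sum_rt_r=1\}$ and a function $L$ on its range. If $\bm m$ is nondegenerate, let $d:=1$, $\varepsilon_N:=N^{-1/2}$, and
\[
\Psi_N(\bm t):=\sqrt N(\bm t-\bm m),\qquad L(\bm y):=-\tfrac12Q(\bm y).
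\]
If $\bm m$ is special, write $\bm t=\bm\gamma(s)+\bm v'$ with $\bm v'\in\cV$, and let
\[
\Psi_N(\bm t):=(N^{1/(2d)}s,\sqrt N\bm v')=:(\tau,\bm v),\qquad L(\tau,\bm v):=-\kappa\tau^{2d}-\tfrac12Q(\bm v).
\]
Put $\bm Y_N:=\Psi_N(\epm)$, and let $\bm Y$ have density proportional to $e^L$.

\subsection{A local approximation}
For $\bm y=\Psi_N(\bm t)$ with $\bm t\in\cU$, define
\[
L_N(\bm y):=N\big(H(\bm t)-H(\bm m)\big)-\tfrac12\sum_r\log(t_r/m_r).
\]
By Stirling's formula, uniformly over the possible values $\bm t\in\cU$ of $\epm$,
\begin{equation}\label{e:stir}
\p(\epm=\bm t)=C_N\prod_rm_r^{-1/2}\,e^{L_N(\bm y)}\big(1+O(N^{-1})\big),
\end{equation}
where $C_N:=(2\pi N)^{-(q-1)/2}e^{N\max H}/(q^NZ_N)$ is the same for all phases. Also $\p(\epm=\bm t)\le e^{NH(\bm t)}/(q^NZ_N)$ for every $\bm t$. Comparing with a lattice point nearest to $\bm m$, and noting that there are at most $(N+1)^q$ values, we get
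\begin{equation}\label{e:out}
\p\big(\epm\notin\textstyle\bigcup_iB(\bm m_i,\epsilon)\big)\le e^{-cN}.
\end{equation}

\begin{lem}\label{l:loc}
On $\Psi_N(\cU)$ we have $L_N\le C+cL$ for some $c,C>0$. Moreover there is a polynomial $P$ such that, uniformly on $\Psi_N(\cU)$,
\[
L_N(\bm y)=L(\bm y)+\varepsilon_NP(\bm y)+o(\varepsilon_N)(1+|\bm y|)^C .
\]
If $d\ge2$, then $P$ is not constant.
\end{lem}

\begin{proof}
For $d=1$ this is Taylor's theorem. Let $d\ge2$. Since $\bm\gamma(s)$ is stationary on its slice,
\[
H(\bm\gamma(s)+\bm v')=H(\bm\gamma(s))+\tfrac12\sum_rk''(\gamma_r(s))\,v_r'^2+O(|\bm v'|^3).
\]
With Proposition \ref{p:shape} this gives the upper bound. Now expand in $(s,\bm v')$ and substitute $s=N^{-1/(2d)}\tau$ and $\bm v'=N^{-1/2}\bm v$. If $\ell=2$, only even powers of $s$ occur, because changing the sign of $s$ swaps the first two coordinates. The largest corrections to $L$ have order $\varepsilon_N$. They consist of the following terms, where $\bm v^j$ stands for a homogeneous form of degree $j$:
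\[
\tau,\ \tau^5,\ \tau\bm v^2\quad(\ell=1);\qquad
\tau^2,\ \tau^6,\ \tau^2\bm v^2,\ \bm v,\ \bm v^3\quad(\ell=d=2);\qquad
\tau^2,\ \tau^8,\ \tau^2\bm v^2\quad(d=3).
\]
It remains to find a non-zero term. We use that $k'''(x)\ge x^{-2}>0$.

If $q=2$ and $\ell=1$, the coefficient of $\tau$ is $\frac12(1/m_2-1/m_1)\ne0$. If $q=2$ and $\ell=2$, the coefficient of $\tau^2$ is $2$.

If $q\ge3$ and $\ell=1$, the $\tau\bm v^2$ term is $\frac\tau2\sum_{r\ge2}k'''(m_r)u_rv_r^2$. It is non-zero because $u_r<0$ for $r\ge2$.

If $q\ge3$ and $\ell=2$, then $0<\sigma\le\sigma_p$, so $p\le3$. The $\tau^2\bm v^2$ term is
\[
\frac{\tau^2}2\Big[\big(2k'''(a)w_1+k^{(4)}(a)\big)v_1^2+\sum_{r\ge3}k'''(m_r)w_rv_r^2\Big].
\]
For $q\ge4$ the bracket is negative at $\bm v=\bm e_3-\bm e_4$, since $w_r<0$ for $r\ge3$. For $q=3$ and $\bm v=(1,1,-2)$ it equals $k^{(4)}(a)+2w_1\big(k'''(a)-4k'''(m_3)\big)$. This is negative, because $w_1>0$, $k^{(4)}(a)=(p-1)(p-4)a^{-3}<0$, and $k'''(a)\le2a^{-2}<4m_3^{-2}$.
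\end{proof}

\subsection{The error bounds in Theorems \ref{t:reg} and \ref{t:sp}}
Combine Lemma \ref{l:loc} with the inequality $|e^x-e^{x'}(1+x-x')|\le(x-x')^2\max(e^x,e^{x'})$. Then \eqref{e:stir} becomes
\[
\p(\bm Y_N=\bm y)=C_N\prod_rm_r^{-1/2}\Big[e^{L(\bm y)}\big(1+\varepsilon_NP(\bm y)\big)+o(\varepsilon_N)e^{-c|\bm y|^2}\Big]\qquad(\bm y\in\Psi_N(\cU)).
\]
Outside $\Psi_N(\cU)$ we have $|\bm y|\ge cN^{1/(2d)}$, so extending sums of the right-hand side to the whole lattice costs a negligible error. We now apply Lemma \ref{l:riem}, recalling that $\varepsilon_N\ge N^{-1/2}$.

First, the mass of $\cU$ is
\[
C_N\nu_N^{-1}\prod_rm_r^{-1/2}\Big(\int e^L+O(\varepsilon_N)\Big).
\]
For $d=1$, the determinant of $Q$ in the coordinates $v_2,\dots,v_q$ is $\sum_r\prod_{j\ne r}D_j$. Since $m_jD_j=1-\beta p(p-1)m_j^{p-1}$, this and \eqref{e:out} give the weights $\pi_i$.

Second, summing over a convex set gives $\cD(\bm Y_N,\bm Y)=O(\varepsilon_N)$ in the phase $\bm m$. By \eqref{e:out}, the conditioning can be dropped when the phase is unique.

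Third, if $\psi$ is a polynomial or is smooth with compact support, then in the phase $\bm m$
\begin{equation}\label{e:edge}
\e\psi(\bm Y_N)-\e\psi(\bm Y)=\varepsilon_N\operatorname{Cov}\big(\psi(\bm Y),P(\bm Y)\big)+o(\varepsilon_N).
\end{equation}
In particular, moments converge at rate $O(\varepsilon_N)$.

We turn to the lower bounds. If $d\ge2$, then $P$ is not constant, so the covariance in \eqref{e:edge} is non-zero for some smooth compactly supported $\psi$. In linear coordinates, $\psi$ is the integral of indicators of orthants against $\partial_1\cdots\partial_{q-1}\psi$. Hence the left side of \eqref{e:edge} is at most $\|\partial_1\cdots\partial_{q-1}\psi\|_1\,\cD(\bm Y_N,\bm Y)$ in absolute value, and $\cD(\bm Y_N,\bm Y)\ge c\varepsilon_N$.

If $d=1$, the integer $N\bar X_{\cdot1}$ lies in a fixed set of size $O(\sqrt N)$ with conditional probability at least $1/2$. So some hyperplane has probability at least $cN^{-1/2}$ under $\bm Y_N$, and probability zero under $\bm Y$. \qed

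\subsection{Perturbed parameters}
The following lemma follows from \eqref{e:stir} and Lemma \ref{l:loc} by dominated convergence for Riemann sums.

\begin{lem}\label{l:tilt}
Let $\Delta_N$ be functions on $\Psi_N(\cU)$ that converge locally uniformly to a continuous function $\Delta$. Suppose that $\Delta_N\le C(1+|\bm y|)$ if $d=1$, and $\Delta_N\le C(1+\tau^2+|\bm v|)$ if $d\ge2$. Then, in the phase $\bm m$ and for bounded continuous $\psi$,
\[
\e\big[\psi(\bm Y_N)e^{\Delta_N(\bm Y_N)}\big]\to\e\big[\psi(\bm Y)e^{\Delta(\bm Y)}\big].
\]
\end{lem}

Changing the parameters to $(\beta_N,\bm h_N)$ tilts the law of $\epm$ by $e^{\Delta_N}$, where
\[
\Delta_N=N(\beta_N-\beta)\big(\|\bm t\|_p^p-\|\bm m\|_p^p\big)+N\ip{\bm h_N-\bm h}{\bm t-\bm m}.
\]
All tilts in this paper are $O(\sqrt N)$ on $\cP_q$. So, by \eqref{e:out}, the region away from the phases remains negligible.

In Theorem \ref{t:reg}, Lemma \ref{l:tilt} applies with $\Delta(\bm y)=\ip{\bar\beta\bm z+\bar{\bm h}}{\bm y}$. In Theorem \ref{t:sp},
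\[
\Delta_N=N^{1/d}\Big[\ip{\bar\beta_N\bm z+\bar{\bm h}_N}{\bm t-\bm m}+\bar\beta_N\binom p2\sum_rm_r^{p-2}(t_r-m_r)^2+O(|\bm t-\bm m|^3)\Big],
\]
\begin{equation}\label{e:coord}
\bm t-\bm m=N^{-1/(2d)}\tau\bm u+N^{-1/d}\tau^2\bm w+N^{-1/2}\bm v+O(N^{-3/(2d)}|\tau|^3).
\end{equation}
On $\Psi_N(\cU)$ we have $|\tau|\le CN^{1/(2d)}$ and $|\bm v|\le C\sqrt N$. It follows that $|\Delta_N|\le C(1+\tau^2+|\bm v|)$ and
\[
\Delta_N\to\theta\tau+\eta\tau^2+\mathbf 1_{\{d=2\}}\ip{\bm g}{\bm v}.
\]
This completes the proofs of Theorems \ref{t:reg} and \ref{t:sp}. \qed

\section{Proofs of the Asymptotics of the ML Estimates}\label{a:ml}

By Skorokhod's theorem we may assume that the observed $\bm Y_N$, in the given phase, converges almost surely. We then apply Lemma \ref{l:conc} to the log-likelihood ratio $\lambda_N$ for each realization. Expectations inside $\lambda_N$ are under the true, unconditioned model, with the observation held fixed.

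\subsection{Proofs of Theorems \ref{t:h1} and \ref{t:b}(1)}
Let $S(\bm t):=\bm t$ when $\bm h$ is estimated, and $S(\bm t):=\|\bm t\|_p^p$ when $\beta$ is estimated. In the phase $\bm m_j$, the variable $\sqrt N(S(\epm)-S(\bm m_j))$ has a centered Gaussian limit, whose covariance $\Gamma_j$ is $\Sigma$ or $\varsigma^2$. For a nondegenerate phase, $\varsigma^2>0$ exactly when $\bm z$ is not constant.

Suppose that the observation is in the phase $\bm m_i$, and write $\bm W_N\to\bm W$ for this variable. By Lemma \ref{l:tilt}, the log-likelihood ratio at the displacement $\bm g/\sqrt N$ is
\[
\lambda_N(\bm g)=\ip{\bm g}{\bm W_N}-\log\sum_je^{\sqrt N\ip{\bm g}{S(\bm m_j)-S(\bm m_i)}}\big(\pi_je^{\bm g^\top\Gamma_j\bm g/2}+o(1)\big),
\]
locally uniformly in $\bm g$. By Theorem \ref{t:phase}, phases with the same value of $S$ are permutations of one another, and have the same $\Gamma_j$. Let $\pi'$ be the total weight of the phases with $S(\bm m_j)=S(\bm m_i)$. Let $\cK$ be the cone on which $\ip{\bm g}{S(\bm m_j)-S(\bm m_i)}\le0$ for all $j$. Put
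\[
\lambda(\bm g):=\ip{\bm g}{\bm W}-\tfrac12\bm g^\top\Gamma_i\bm g-\log\pi'\quad\text{on }\cK,\qquad\lambda:=-\infty\quad\text{elsewhere}.
\]
Then $\limsup\lambda_N(\bm g_N)\le\lambda(\bm g)$ whenever $\bm g_N\to\bm g$, and $\lambda_N\to\lambda$ in the interior of $\cK$. So Lemma \ref{l:conc} gives the result if $\cK$ has interior points.

For $\beta$, the cone is $\R$ if $\beta\ne\beta_c$. At $\beta_c$ it is $(-\infty,0]$ in the lower phase and $[0,\infty)$ in an upper phase.

For $\bm h$, the cone has interior points if some coordinate of $\bm m_i$ strictly exceeds the same coordinate of every other phase. If there are several phases, this holds for the dominant coordinate of an upper phase or of a phase with $\beta>\beta_c$. By \eqref{e:comp} below, it also holds for the last coordinate of the lower phase if $\ell<q$.

The only remaining case is the lower phase with $\ell=q$. This phase is the barycenter of the $q$ upper phases, whose differences span $\cH_q$. So $\cK=\{\bm0\}$. Since $\lambda_N(\bm0)=0$, Lemma \ref{l:conc} applies after we redefine $\lambda(\bm0):=0$. \qed

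\subsection{Proof of Theorem \ref{t:b}(2)}
At the uniform vector $Q(\bm v)=q(1-\beta/\beta_*)|\bm v|^2$, so $\beta<\beta_*$. Put $S_N:=N(\|\epm\|_p^p-q^{1-p})$. A second-order expansion gives, in the uniform phase,
\[
S_N\tod\frac{\chi^2_{q-1}}{2(\beta_*-\beta)} .
\]
The mean of $S_N$ is increasing in the parameter, so $\hat\beta_N\le\beta'$ if and only if $S_N\le\e_{\beta'}S_N$.

For $\beta'<\beta_c$, convergence of moments gives $\e_{\beta'}S_N\to(q-1)/(2(\beta_*-\beta'))$. This includes $\beta'\le0$, where $H$ is strictly concave and Appendix \ref{a:mag} applies unchanged. For $\beta'>\beta_c$ no phase is uniform, so $\e_{\beta'}S_N\to\infty$. The limit of $\p(\hat\beta_N\le\beta')$ for $\beta'\ne\beta_c$ is therefore the stated distribution function. \qed

\subsection{Proofs of Theorems \ref{t:h2}(1),(2),(4) and \ref{t:b}(3),(4)}
In each case the log-likelihood ratio, as a function of the rescaled displacement $\bm g$, has the form $\ip{\bm g}{\Xi_N}-\log\e e^{\ip{\bm g}{\Xi_N}}$. The statistics $\Xi_N$ and their limits, which follow from \eqref{e:coord}, are:
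\begin{center}
\begin{tabular}{lll}
\hline
Statement & $\Xi_N$ & Limit\\ \hline
\ref{t:h2}(1) & $\big(T_N,\sqrt N(\epm-\bm m-N^{-1/4}T_N\bm u)\big)$ & $(T,\bm V+T^2\bm w)$\\
\ref{t:h2}(2),(4) & $N^{1/(2d)}(\bar X_{\cdot1}-m_1)$ & $T$\\
\ref{t:b}(3) & $N^{1/4}(\|\epm\|_p^p-\|\bm m\|_p^p)$ & $\ip{\bm z}{\bm u}T$\\
\ref{t:b}(4) & $N^{1/d}(\|\epm\|_p^p-\|\bm m\|_p^p)$ & $\Xi$\\ \hline
\end{tabular}
\end{center}
If $\ell=1$, then $\ip{\bm z}{\bm u}=\sum_{r\ge2}(z_r-z_1)u_r>0$. If $\ell=2$, then $\ip{\bm z}{\bm u}=0$ and $\ip{\bm z}{\bm w}=\sum_{r\ge3}(z_r-z_1)w_r\ge0$. So each limit has a density, and lies almost surely in the interior of the convex hull of its support.

By Lemma \ref{l:tilt}, the moment generating functions converge everywhere to finite limits. The limiting log-likelihood is thus strictly concave and tends to $-\infty$ at infinity. Lemma \ref{l:conc} gives the claims. \qed

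\subsection{Proof of Theorem \ref{t:h2}(3)}
Here $\bm w\ne\bm0$. For $(\theta,\bm\zeta)\in\R\times\cV$, put $G:=-\ip{\bm\zeta}{\bm w}$. Given the observation, define the displacement $\bm g\in\cH_q$ by requiring that its projection onto $\cV$ is $N^{-1/2}\bm\zeta$ and that
\begin{equation}\label{e:repar}
N^{2/3}\ip{\bm g}{\bm u}=2GT_N+N^{-1/12}\theta .
\end{equation}
This is a linear bijection, so the log-likelihood ratio $\lambda_N(\theta,\bm\zeta)$ is concave. We have
\[
e^{-\lambda_N}=\sum_{\bm t}\p(\epm=\bm t)\,e^{N\ip{\bm g}{\bm t-\bm t_{\rm obs}}},
\]
where $\bm t_{\rm obs}$ is the observed magnetization.

Fix $(\theta,\bm\zeta)$ with $G>0$. For $\bm t\in\cU$ with coordinates $(\tau,\bm v)$, put $\upsilon:=N^{1/12}(\tau-T_N)$. By evenness, $\bm\gamma(s)-\bm m-s\bm u=s^2\bm w+O(s^4)$, and this vector lies in $\cV$. Completing the square,
\[
N\ip{\bm g}{\bm t-\bm t_{\rm obs}}=-G\upsilon^2+\theta\upsilon+\ip{\bm\zeta}{\bm v-\bm V_N}+O\big(N^{-1/6}(1+\tau^4)\big).
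\]
By \eqref{e:out}, the terms with $\bm t\notin\cU$ contribute at most $e^{-cN+O(\sqrt N)}$.

The other terms form a Riemann sum in $(\upsilon,\bm v)$, with cells of volume $N^{1/12}\nu_N$ and diameter $O(N^{-1/2})$. The factor $e^{-c\tau^6}$ from Lemma \ref{l:loc} absorbs the error term, so the summand is dominated by $C\exp(-G\upsilon^2+\theta\upsilon+\ip{\bm\zeta}{\bm v}-c|\bm v|^2)$. For bounded $\upsilon$ we have $\tau\to T$. Hence, with $f_T$ the density of $T$,
\[
N^{1/12}e^{-\lambda_N}\to f_T(T)\sqrt{\pi/G}\,\exp\Big(\frac{\theta^2}{4G}+\tfrac12\bm\zeta^\top\Sigma\bm\zeta-\ip{\bm\zeta}{\bm V}\Big).
\]
Up to an additive term free of $(\theta,\bm\zeta)$, the function $\lambda_N$ therefore converges on the open half-space $\{G>0\}$ to
\[
\ip{\bm\zeta}{\bm V}-\tfrac12\bm\zeta^\top\Sigma\bm\zeta+\tfrac12\log G-\frac{\theta^2}{4G}.
\]
This function has a unique maximizer, given by $\theta=0$ and $\Sigma\bm\zeta=\bm V-\bm w/(2G)$. Pairing the last equation with $\Sigma^+\bm w$ gives
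\[
G^2+Q(\bm V,\bm w)G-\tfrac12Q(\bm w)=0,
\]
so $G=G_*$. Lemma \ref{l:conc} and \eqref{e:repar} finish the proof. \qed

\section{Technical Lemmas}

\begin{lem}\label{l:riem}
Let $\mathcal L_N$ be the image under $\Psi_N$ of $\{\bm t\in N^{-1}\mathbb Z^q:\sum_rt_r=1\}$. There is $\nu_N>0$, the same for all nondegenerate phases, such that for every Schwartz function $\psi$ and uniformly over convex sets $C$,
\[
\nu_N\sum_{\bm y\in\mathcal L_N}\psi(\bm y)=\int\psi+O(N^{-1}),\qquad
\nu_N\sum_{\bm y\in\mathcal L_N\cap C}\psi(\bm y)=\int_C\psi+O(N^{-1/2}).
\]
\end{lem}

\begin{proof}
Tile the hyperplane by translates of a fundamental parallelepiped, centered at the lattice points. The map $\Psi_N$ is a shear followed by an affine map, so its Jacobian is constant. Its first and second derivatives are $O(\sqrt N)$. The images of the cells thus have a common volume $\nu_N$ and diameter $O(N^{-1/2})$.

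The second derivatives of $\psi\circ\Psi_N$ are at most $N$ times a rapidly decaying function of $\bm y$. The original cells are centrally symmetric with diameter $O(N^{-1})$, so the midpoint rule gives the first estimate.

For the second estimate, we must also account for the cells meeting $\partial C$. They lie within distance $O(N^{-1/2})$ of $\partial C$. By convexity, that neighborhood has volume $O(N^{-1/2})$ in each unit cube, uniformly in $C$. Now sum over the cubes, using the decay of $\psi$.
\end{proof}

The next lemma is a form of the usual convexity argument for estimators; see \cite{HP}.

\begin{lem}\label{l:conc}
Let $\lambda_N$ be concave functions on $\R^n$. Let $\lambda$ be an upper semicontinuous function from an open convex set $O$ to $[-\infty,\infty)$, with a unique maximizer $\bm g_*$. Assume the following.
\begin{enumerate}
\item $\limsup\lambda_N(\bm g_N)\le\lambda(\bm g)$ whenever $\bm g_N\to\bm g\in O\setminus\{\bm g_*\}$.
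\item $\lambda_N(\bm g')\to\lambda(\bm g')$ at points $\bm g'$ with $(\bm g',\lambda(\bm g'))$ arbitrarily close to $(\bm g_*,\lambda(\bm g_*))$.
\end{enumerate}
Then $\lambda_N$ has maximizers for large $N$, and they converge to $\bm g_*$. Both assumptions hold if $\lambda$ is finite and $\lambda_N\to\lambda$ pointwise on $O$.
\end{lem}

\begin{proof}
Take a small ball around $\bm g_*$. Choose $\bm g'$ inside it, as in (2), with $\lambda(\bm g')$ larger than the maximum of $\lambda$ on the boundary sphere. By (1) and compactness, $\lambda_N(\bm g')$ eventually exceeds the maximum of $\lambda_N$ on the sphere. Concavity then confines the maximizers to the ball. The last assertion holds because pointwise convergence of finite concave functions on an open convex set is locally uniform.
\end{proof}

\begin{lem}\label{l:ineq}
If $0<x<1<y$ and $\phi(x)\ge\phi(y)$, then $\dfrac{x}{(1-x)^3}<\dfrac{y}{(y-1)^3}$.
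\end{lem}

\begin{proof}
Let $\chi(t):=|t-1|t^{-1/3}$. We must show that $\chi(x)>\chi(y)$. For $c>0$, let $\mu^3<1<\nu^3$ be the two solutions of $\chi(t)=c$. The equality $\chi(\mu^3)=\chi(\nu^3)$ gives
\[
\mu+\nu=\mu\nu(\mu^2+\nu^2)>2\mu^2\nu^2 .
\]
Along either branch, $d\phi(t)/dc=3c\,t^{2/3}/(2t+1)$. This derivative is larger at $\nu^3$ than at $\mu^3$, because
\[
\nu^2(2\mu^3+1)-\mu^2(2\nu^3+1)=(\nu-\mu)(\mu+\nu-2\mu^2\nu^2)>0 .
\]
Integrating from $c=0$ yields $\phi(\nu^3)>\phi(\mu^3)$. Now take $c=\chi(y)$, so that $\nu^3=y$. Then $\phi(x)>\phi(\mu^3)$, hence $x<\mu^3$ and $\chi(x)>c$.
\end{proof}

\section{Maximizers of the Negative Free Energy}\label{a:max}

\subsection{Reduction to a curve}
For $t=ay^\alpha$ we have
\begin{equation}\label{e:k}
k'(t)=\alpha\phi(y)+\alpha-1-\log a,\qquad k''(t)=\frac{y-1}{t}.
\end{equation}
Also, $b(y)=\beta$ is equivalent to $aF(y)=1$. Hence $\bm t(y)$ is a stationary point of $H_{b(y),\bm h}$ on $\cP_q$.

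\begin{lem}\label{l:red}
\leavevmode
\begin{enumerate}
\item Let $\bm m$ be an interior local maximizer of $H_{\beta,\bm h}$ with $m_1=\max_rm_r$. Then $\bm m=\bm t(y)$ and $b(y)=\beta$, where $y=(m_1/a)^{p-1}$. Every phase has this form after a permutation of the first $\ell$ coordinates.
\item Let $\beta=b(y)$. The form $Q$ at $\bm t(y)$ is positive definite on $\cH_q$ if $y<1$, or if $y=1=\ell$, or if $y>1$ and $R(y)<1$. If $y>1$ and $R(y)>1$, it takes negative values. If $y>1$ and $R(y)=1$, its kernel is spanned by $(D_1/D_r)_{r\le q}$.
\item $F$ is continuous, with $F(0+)=0$ and $F(\infty)=\infty$. We have $F'>0$ on $(0,1)$, and
\[
F'(y)=\alpha y^{\alpha-1}(1-R(y))\qquad(y>1).
\]
If $\ell=1$, then $F$ is smooth and $F'(1)=\alpha$. Finally, $R(1+)=\ell-1$ and $R(\infty)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $m_r=ay_r^\alpha$. By \eqref{e:k}, stationarity means $\phi(y_r)=\phi(y_1)+(p-1)(h_1-h_r)$. The second-order condition along $\bm e_1-\bm e_r$ is $k''(m_1)+k''(m_r)\le0$. As $m_1\ge m_r$, it forces $y_r\le1$ for $r\ge2$, so $y_r=x_r(y_1)$.

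A phase is interior, since $k'(0+)=\infty$. It satisfies $m_r\le m_1$ for $r>\ell$, since otherwise swapping these coordinates would increase $H$.

(2) In the first two cases all $D_r$ are non-negative and at most one vanishes. Let $y>1$. Then $D_1<0<D_r$ for $r\ge2$, and $\sum_{r\ge2}1/D_r=R(y)/|D_1|$. The form is positive on non-zero vectors with $v_1=0$. By the Cauchy-Schwarz inequality, its minimum over $\{\bm v\in\cH_q:v_1=1\}$ is $|D_1|(1/R-1)$. This minimum is attained only at $v_r=D_1/(RD_r)$, $r\ge2$.

(3) The formulas for $F'$ follow from
\[
x_r'(y)=\frac{(y-1)x_r}{y(x_r-1)}.
\]
As $y\downarrow1$, the $r$-th term of $R$ tends to $1$ if $r\le\ell$ and to $0$ otherwise. The remaining limits follow from $x_r\le e^{-\phi(y)}$.
\end{proof}

\begin{lem}\label{l:uni}
If $y>1$ and $R'(y)=0$, then $R''(y)<0$.
\end{lem}

\begin{proof}
Let a dot denote differentiation with respect to $\phi(y)$, which is a smooth increasing coordinate on $(1,\infty)$. Put
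\[
A:=\frac1{y-1},\qquad B_r:=\frac1{1-x_r}>1,\qquad g(B):=B^2(B-1),\qquad\Gamma:=A^2(A+1).
\]
Then
\[
\dot y/y=A,\qquad\dot x_r/x_r=-B_r,\qquad\dot A=-\Gamma,\qquad\dot B_r=-g(B_r).
\]
Lemma \ref{l:ineq} says precisely that $g(B_r)<\Gamma$ for every $r\ge2$.

The $r$-th term of $R$ is $R_r=(x_r/y)^\alpha B_r/A$. Put $\mu:=A+1-\alpha$ and $\omega_r:=(A+B_r)R_r>0$. Logarithmic differentiation gives
\[
\dot R_r=\omega_r(\mu-B_r).
\]
Since $\dot A+\dot B_r=-(A+B_r)(A^2-AB_r+B_r^2+A-B_r)$, it also gives
\[
\dot\omega_r/\omega_r=-2B_r^2+(\mu+1)B_r-\alpha A .
\]
Therefore
\[
\ddot R=\sum_{r\ge2}\omega_r\Big[(\mu-B_r)\big(-2B_r^2+(\mu+1)B_r-\alpha A\big)+g(B_r)-\Gamma\Big].
\]

Let $B$ be a random variable equal to $B_r$ with probability proportional to $\omega_r$. The hypothesis $\dot R=0$ says that $\e B=\mu$. The term containing $\alpha A$ thus drops out, and
\[
\frac{\ddot R}{\sum_r\omega_r}=\e M(B)-\Gamma,\qquad M(B):=3B^3-(3\mu+2)B^2+\mu(\mu+1)B .
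\]
Let $B_*:=\max_rB_r$, so that $1<\mu\le B_*$. The function
\[
M(B)+(B-1)(B_*-B)\big(3B+3(B_*-\mu)+1\big)
\]
is affine in $B$, and the added product is non-negative on $[1,B_*]$. Taking expectations and using $M(\mu)=g(\mu)$,
\begin{align*}
\e M(B)&\le g(\mu)+(\mu-1)(B_*-\mu)(3B_*+1)\\
&=g(B_*)-(B_*-\mu)(B_*-\mu+1)^2<\Gamma .
\end{align*}
Hence $\ddot R<0$, and $R''=\phi'(y)^2\ddot R<0$.
\end{proof}

It follows that $R$ has at most one critical point. So $R$ is either strictly decreasing, or strictly increasing and then strictly decreasing. By Lemma \ref{l:red}, $b$ is piecewise strictly monotone with at most three pieces. Thus there are finitely many phases, and each is a strict local maximizer.

\begin{lem}\label{l:pers}
If $b$ has a local extremum at $y_0$, then $\bm t(y_0)$ is not a strict local maximizer of $H_{b(y_0),\bm h}$.
\end{lem}

\begin{proof}
Suppose that it is. Then, for every $\beta$ near $b(y_0)$, the function $H_{\beta,\bm h}$ has a local maximizer that tends to $\bm t(y_0)$ as $\beta\to b(y_0)$. Since $t_r(y_0)<t_1(y_0)$ for $r>\ell$, its largest coordinate is among the first $\ell$. By Lemma \ref{l:red}(1), it is a permutation of some $\bm t(y)$ with $b(y)=\beta$, and $y\to y_0$. So $b$ takes values on both sides of $b(y_0)$ in every neighborhood of $y_0$, a contradiction.
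\end{proof}

\subsection{Proof of Proposition \ref{p:shape}}
Let $\beta=b(y_*)$ and $\bm m=\bm t(y_*)$, where either $\ell=1$ and $\rho=1$, or $\ell=2$ and $\sigma$ is arbitrary. We do not use that $\bm m$ is a global maximizer.

If $\ell=1$, then $D_r>0$ for $r\ge2$. If $\ell=2$, then $D_1=D_2=0$ and $D_r>0$ for $r\ge3$. In both cases $Q$ is positive definite on $\cV$. The implicit function theorem gives the analytic curve $\bm\gamma$, characterized near $\bm m$ by $\nabla H(\bm\gamma(s))\perp\cV$. At first order in $s$, this condition says that $\bm u$ is the kernel vector of $Q$ with $\xi(\bm u)=1$. At second order it says that
\begin{equation}\label{e:w}
\big(-D_rw_r+\tfrac12k'''(m_r)u_r^2\big)_{r\le q}\perp\cV,
\end{equation}
which is the formula for $\bm w$. Put $f(s):=H(\bm\gamma(s))-H(\bm m)$.

\smallskip\noindent\emph{The case $\ell=1$.} For $y$ near $y_*$, consider the point
\[
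\big(ay^\alpha-(aF(y)-1),\ ax_2(y)^\alpha,\dots,ax_q(y)^\alpha\big)\in\cP_q .
\]
Here $\partial_rH=k'(ay^\alpha)+h_1$ for all $r\ge2$. So the point equals $\bm\gamma(s)$, where $s\sim(\alpha m_1/y_*)(y-y_*)$, and
\[
f'(s)=k'\big(ay^\alpha-(aF(y)-1)\big)-k'(ay^\alpha)\sim-k''(m_1)(aF(y)-1).
\]
Since $R(y_*)=1$ and $R'(y_*)=0$, Lemmas \ref{l:red}(3) and \ref{l:uni} give
\[
aF(y)-1\sim-\frac{\alpha m_1}{6y_*}R''(y_*)(y-y_*)^3 .
\]
With $k''(m_1)=(y_*-1)/m_1$, we obtain $f'(s)\sim-4\kappa s^3$ for the stated $\kappa>0$.

\smallskip\noindent\emph{The case $\ell=2$.} Symmetry in the first two coordinates shows that $\bm\gamma(s)-s\bm u$ is even. Write $k_j:=k^{(j)}(a)$, so that
\[
k_3=\frac{p-1}{a^2},\qquad k_4=\frac{(p-1)(p-4)}{a^3}.
\]
Note that $\sum_{r\ge3}1/D_r=a\sigma$. From \eqref{e:w} we get $w_r=-k_3/(2D_r)$ for $r\ge3$, and hence $w_1=w_2=k_3a\sigma/4$.

The point $\bm m+s\bm u+s^2\bm w$ lies in the same slice as $\bm\gamma(s)$, at distance $O(s^4)$. The two values of $H$ therefore differ by $O(s^8)$. Expanding $H$ along this parabola,
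\begin{align*}
f(s)={}&\Big[k_3w_1+\frac{k_4}{12}-\frac12\sum_{r\ge3}D_rw_r^2\Big]s^4\\
&+\Big[\frac{k_3w_1^3}3+\frac{k_4w_1^2}2+\frac{k_5w_1}{12}+\frac{k_6}{360}-\frac{k_3^3}{48}\sum_{r\ge3}\frac{k'''(m_r)}{D_r^3}\Big]s^6+O(s^8).
\end{align*}
The first bracket equals
\begin{equation}\label{e:quart}
\frac{k_3^2a\sigma}8+\frac{k_4}{12}=\frac{(p-1)^2(\sigma-\sigma_p)}{8a^3}.
\end{equation}
This settles the case $\sigma<\sigma_p$.

Let $\sigma=\sigma_p$. Then $p\le4$ and $w_1=(4-p)/(6a)$. For $p\in\{2,3,4\}$ we have $k_6=-24a^{-5}$, and for $p\in\{2,3\}$ we have $k_5=6a^{-4}$. The first four terms of the second bracket sum to $a^{-5}$ times
\[
\tfrac1{81}-\tfrac19+\tfrac16-\tfrac1{15}=\tfrac1{810},\qquad
\tfrac1{324}-\tfrac1{36}+\tfrac1{12}-\tfrac1{15}=-\tfrac{13}{1620},\qquad-\tfrac1{15},
\]
for $p=2,3,4$ respectively. This gives the formula for $\kappa$, and shows that $\kappa>0$ for $p=3,4$. For $p=2$,
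\[
\sum_{r\ge3}\frac{k'''(m_r)}{D_r^3}=\sum_{r\ge3}\frac{m_r}{(1-x_r(1))^3}\ge a\sigma=\frac{4a}3,
\]
so $\kappa\ge(\frac1{36}-\frac1{810})a^{-5}>0$. \qed

\subsection{Proof of Theorem \ref{t:phase}}
Permuting the first $\ell$ coordinates of $\bm t(y)$ produces one point if $y\le1$, and $\ell$ points if $y>1$.

\smallskip\noindent\emph{The case $\rho\le1$.} Here $\ell\le2$, and $R<1$ except at one point at most. So $b$ is strictly increasing, and each $\beta$ has one solution $y$ of $b(y)=\beta$. By Lemma \ref{l:red}(1), the phases are $\bm t(y)$ and its permutations.

If $\ell=1$ and $\rho<1$, Lemma \ref{l:red}(2) shows that the phase is always nondegenerate. If $\ell=1$ and $\rho=1$, it is degenerate exactly at $y=y_*$. If $\ell=2$, then $R(1+)=1$, so $R$ is strictly decreasing and $R<1$ on $(1,\infty)$. The only degenerate phase is then $\bm t(1)$.

\smallskip\noindent\emph{The case $\rho>1$.} Now $\{R>1\}$ is an interval $(y_-,y_+)$, with $y_->1$ if $\ell=1$ and $y_-=1$ if $\ell\ge2$. The function $b$ increases up to $y_-$, decreases on $[y_-,y_+]$, and increases afterwards. By Lemmas \ref{l:red}(2) and \ref{l:pers}, no phase comes from $y\in[y_-,y_+]$. Hence all phases are nondegenerate.

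For $\beta\le b(y_-)$, let $y_1(\beta)\le y_-$ be the lower solution of $b(y)=\beta$. For $\beta\ge b(y_+)$, let $y_2(\beta)\ge y_+$ be the upper solution. The phases come only from $y_1$ if $\beta\le b(y_+)$, and only from $y_2$ if $\beta\ge b(y_-)$. Therefore the continuous function
\[
\Phi(\beta):=H_{\beta,\bm h}(\bm t(y_2))-H_{\beta,\bm h}(\bm t(y_1)),\qquad b(y_+)\le\beta\le b(y_-),
\]
is negative at the left endpoint and positive at the right endpoint. In the open interval $y_1$ and $y_2$ are smooth, and stationarity gives
\[
\Phi'(\beta)=\|\bm t(y_2)\|_p^p-\|\bm t(y_1)\|_p^p .
\]
We claim that this is positive. For $j=1,2$ we have $t_1(y_j)=ay_j^\alpha$ and $t_r(y_j)=ax_r(y_j)^\alpha$, with the same $a$. The differences $t_r(y_2)-t_r(y_1)$, $r\ge2$, all have the sign of $\phi(y_1)-\phi(y_2)$. Since the coordinates sum to one,
\begin{equation}\label{e:comp}
t_1(y_2)>t_1(y_1),\qquad t_r(y_2)<t_r(y_1)\quad(r\ge2).
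\end{equation}
By strict convexity of $\|\cdot\|_p^p$,
\[
\Phi'(\beta)>p\sum_{r\ge2}\big(t_1(y_1)^{p-1}-t_r(y_1)^{p-1}\big)\big(t_r(y_1)-t_r(y_2)\big)\ge0 .
\]
So $\Phi$ has exactly one zero, which we call $\beta_c$. Below $\beta_c$ the only phase is $\bm t(y_1)$. Above it the phases are the $\ell$ permutations of $\bm t(y_2)$. At $\beta_c$ all $\ell+1$ points are phases, and $\bm t(y_2)$ has the larger $p$-norm.

\smallskip\noindent\emph{Matching the cases with the table.} If $\ell\ge3$, then $\rho\ge R(1+)>1$. It remains to show, for $\ell=2$, that $\rho\le1$ if and only if $\sigma\le\sigma_p$.

If $\sigma\le\sigma_p$, the proof of Proposition \ref{p:shape} shows that $\bm t(1)$ is a strict local maximizer of $H_{b(1),\bm h}$. By Lemma \ref{l:pers}, $b$ has no local maximum at $1$, so $\rho\le1$. If $\sigma>\sigma_p$, then \eqref{e:quart} is positive and $\bm t(1)$ is not a local maximizer. But if $\rho\le1$ it would be the phase at $\beta=b(1)$, by the first case. Hence $\rho>1$. \qed

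\end{document}
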